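# True Long-Range Hidden Order in Fractional Chern Insulators and Its Detection with Fewer Snapshots

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantum Hall states have no local order parameter, but they show hidden off-diagonal long-range order (HODLRO) once the one-particle coherence is dressed with the positions of all other particles. On lattices, the evidence for a non-decaying form of this order comes from small-system numerics. Here we derive it from the spectral gap. We consider any isotropic gapped state of lattice bosons in which $m$ flux quanta form a local excitation. For a suitable local probe, a regularized form of Read's correlator tends to a nonzero constant in modulus, however far the state is from a Landau level. We also improve the detection scheme. In the Landau-level limit of the $1/m$ Laughlin phase, reweighting the same snapshots lowers the exponent of the number needed at distance $r$ from $m$ to $m/2$. We prove that no analysis of these data has a smaller exponent.

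## I. Introduction

The fractional quantum Hall effect can be viewed as the condensation of composite bosons. Girvin and MacDonald [1] found that attaching $m$ flux quanta to each particle of the $1/m$ Laughlin state gives algebraic correlations. Read [2] showed that attaching $m$ quasiholes gives true long-range order (see also [3]). Both calculations use the form of Laughlin's wave function.

Quantum simulators, which have realized a small lattice Laughlin state [4], can measure such non-local observables. Pauw *et al.* [5] proposed measuring one long-range coherence together with all remaining occupations. They found Girvin–MacDonald order numerically in the Hofstadter–Bose–Hubbard model on up to $12\times12$ sites. A second measurement scheme followed [6].

More recently, Pauw, Goldman and Palm [7] reported a plateau in a lattice Read correlator on $10\times10$ sites. In their non-interacting example the plateau fades when lattice effects grow. On the analytic side, Klein Kvorning *et al.* [8] used an effective response action to argue that Chern insulators have algebraic order with a non-universal exponent. These works leave open whether non-decaying order survives at arbitrarily large distances on a lattice, and how many snapshots hidden order requires.

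We address both questions without trial states or numerics. We prove true long-range order for a regularized Read correlator, and show that a closely related Hermitian overlap decays unless the state saturates a geometric bound. We then give an estimator that is polynomially cheaper than the one in Ref. [5], together with a lower bound for all estimators. The gap is an assumption throughout. We do not prove it for any particular model.

Section II states the results. Section III derives them from one scaling formula, which is proved in Section IV. Appendix A shows that a suitable probe exists.

## II. Overview of Main Results

### A. Composite Bosons in the Continuum

Moving one particle of the Laughlin state from $y$ to $x$ multiplies the wave function, up to Gaussian factors, by

$$\prod_k\Big(\frac{z_k-x}{z_k-y}\Big)^{m},\tag{1}$$

where the $z_k$ are the other positions. Dressing $a_x^\dagger a_y$ with the phase of (1) gives the Girvin–MacDonald correlator, which decays as $r^{-m/2}$ with $r=|x-y|$. Dressing it with all of (1) pairs Read's operator at $x$ with the inverse dressing at $y$, as in Ref. [9]. On a lattice, (1) is no longer a ratio of amplitudes, so the continuum argument does not apply.

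### B. Lattice Setting

Each site $k=k_1+ik_2$ of the infinite square lattice holds a bounded number $n_k$ of bosons. Let $\langle\cdot\rangle$ be a pure, U(1)-invariant state, with vector $\psi$ in its GNS Hilbert space. We make three assumptions.

1. The Hamiltonian $H=\sum_kH_k$ has finite-range, number-conserving terms. Magnetic translations map $H_k$ to $H_{k+v}$, preserve the state, and compose up to a global U(1) rotation.
2. $H\psi=0$, and $H\ge\Delta>0$ on the orthogonal complement of $\psi$.
3. The tensor $T$ defined below is isotropic. Fourfold rotation symmetry suffices.

Let $X_a=\sum_kk_an_k$ and $J_k^a=i[H_k,X_a]$, and invert $H$ on the complement of $\psi$. Then

$$T_{ab}=\sum_k\langle J_0^aH^{-2}J_k^b\rangle=\frac{K\delta_{ab}+i\sigma\epsilon_{ab}}{4\pi}.\tag{2}$$

By the Kubo formula, $\sigma$ is the Hall conductance in units of $e^2/h$. We orient the plane so that $\sigma\ge0$. The number $K$ is the quantum weight: the static structure factor per site is $K|\mathbf p|^2/4\pi$ at small wave vector $\mathbf p$. Positivity of $T$ gives $K\ge\sigma$, with equality in the lowest Landau level [10].

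Some statements use a topological condition, made precise in Appendix A:

**(F)** Inserting $m$ flux quanta creates a local excitation rather than a nontrivial anyon.

In the $1/m$ Laughlin phase, (F) says that $m$ quasiholes fuse to a missing particle.

A *probe* $A$ is an operator $|\text{pattern}'\rangle\langle\text{pattern}|$ between two occupation patterns on a finite set containing the origin. Let $q$ be the number of particles it adds, $A_x$ its translate, and $O=A_xA_y^\dagger$. For hard-core bosons, $A=a^\dagger$ is the probe used in Ref. [5], with $q=1$.

### C. True Long-Range Order on the Lattice

Fix a smooth radial function $\chi$ that equals 1 for $|z|\le1$ and 0 for $|z|\ge2$. With $\bar n=\langle n_k\rangle$ and the branch cut on the segment $[x,y]$, put

$$\Lambda(z)=\chi\Big(\frac{2z-x-y}{2r}\Big)\ln\frac{z-x}{z-y},\qquad \Theta=\sum_{k\ne x,y}\operatorname{Im}\Lambda(k)\,n_k,\qquad \Phi(u)=\sum_ku(k)(n_k-\bar n).$$

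The factor $e^{im\Theta}$ is the flux attachment of Ref. [5], restricted to a window of radius $2r$.

The modulus of (1) needs two regularizations. We flatten it within a fixed radius $\rho_0=2^{j_0}$ of each probe, and we clip rare large fluctuations scale by scale. Let $j_*$ be the largest integer with $2^{j_*}\le r/20$, and define

$$\lambda_j^{x}=\chi\big(2^{-j}(z-x)\big)\Big[\operatorname{Re}\Lambda-\ln\frac{2^j}{r}\Big],\qquad \lambda_j^{y}=\chi\big(2^{-j}(z-y)\big)\Big[\operatorname{Re}\Lambda+\ln\frac{2^j}{r}\Big].$$

The *shells* $u_j^c=\lambda_j^c-\lambda_{j-1}^c$, for $c=x,y$ and $j_0<j\le j_*$, are smooth. So is the remainder $u^*=\operatorname{Re}\Lambda-\lambda^x_{j_*}-\lambda^y_{j_*}$. Their sum $\ell$ equals $\operatorname{Re}\Lambda$ farther than $2\rho_0$ from the probes. Within $\rho_0$ of $x$ it equals $-\ln(r/\rho_0)$, and within $\rho_0$ of $y$ it equals $+\ln(r/\rho_0)$.

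Write $[t]_j$ for $t$ clipped to $[-j^2,j^2]$, and set

$$\tilde\Phi^c=\sum_j[\Phi(u_j^c)]_j,\qquad \tilde\Phi=\tilde\Phi^x+\tilde\Phi^y+[\Phi(u^*)]_{j_*},\qquad \Psi=\tilde\Phi-\mu,\qquad \mu=q\ln\frac r{\rho_0}.$$

By Lemma 1 below, clipping affects a fraction $O(e^{-cj_0^4})$ of configurations, uniformly in $r$. For complex $s$ we study

$$G_s=\big\langle O\,e^{im\Theta}e^{s\Psi}\big\rangle .\tag{3}$$

For $A=a^\dagger$, on unclipped configurations where $O$ acts, $\Psi=\sum_{k\neq x,y}\ell(k)n_k$. Thus $G_0$ is the Girvin–MacDonald correlator. The correlator $G_m$ carries the regularized factor (1), with no distance-dependent normalization. Finally, let

$$V=\frac K{4\pi}\int|\nabla\ell|^2=K\ln\frac r{\rho_0}+\text{const}+o(1).$$

**Theorem 1.** Let $m$ be a positive integer.

(a) The limit $\mathcal C=\lim_{r\to\infty}r^{m^2K/2}|G_0|$ exists for every probe. If $q\ne m\sigma$, every $G_s$ decays faster than any power of $r$. If (F) holds, some probe has $\mathcal C>0$.

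(b) Suppose $\mathcal C>0$ and fix $S\ge m$. For every sufficiently large $\rho_0$,

$$\boxed{\ \lim_{r\to\infty}|G_m|\ \text{ exists and is positive.}\ }\tag{4}$$

Moreover, uniformly for $|s|\le S$ and all sufficiently large $r$,

$$G_s=G_0\,e^{s^2V/2}\big[1+O(\rho_0^{-1/2})\big].\tag{5}$$

(c) Under the same conditions, with $M_x=e^{m\tilde\Phi^x}$ and $M_y=e^{-m\tilde\Phi^y}$,

$$\frac{|\langle M_y\,O\,e^{im\Theta}M_x\rangle|}{\|A_xM_x\psi\|\,\|A_yM_y\psi\|}\asymp r^{-m^2(K-\sigma)}.\tag{6}$$

Here $\asymp$ means that the ratio of the two sides stays between positive constants.

Part (a) is preparatory and confirms the effective-theory picture of Ref. [8]. Part (b) is the main result: at $s=m$, the non-universal number $K$ drops out of the exponent exactly.

Part (c) concerns the regularized overlap of two normalized states, each made by adding the probe and $m$ quasiholes at one point. This Hermitian version of Read's order is long-ranged only if $K=\sigma$. That may bear on the fading plateau of Ref. [7], although we have not analyzed the normalization used there.

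### D. Measurement Protocol

Let $q\neq0$. The operator $O$ turns a pattern $\alpha$ on the probe sites into a pattern $\alpha'$. Each snapshot measures

$$Y_\varphi=e^{-i\varphi}O+e^{i\varphi}O^\dagger,$$

with $\varphi\in\{0,\pi/2\}$ chosen by a fair coin. It also records the other occupations $n$ in a finite region containing the window. For $A=a^\dagger$, this is the measurement of Ref. [5].

For any weight $g(n)$, the variable $\xi=e^{i\varphi}Y_\varphi\,g(n)$ has mean $\langle Og\rangle$. Define its cost as

$$N[g]=\mathbb E|\xi|^2/|\mathbb E\xi|^2 .$$

Averaging $N$ snapshots gives a relative mean-square error $(N[g]-1)/N$. Reference [5] uses $g=e^{im\Theta}$. We propose

$$g_\varepsilon=e^{im\Theta}\exp\Big(-\frac{\Psi^2}{2\varepsilon V}\Big),\tag{7}$$

with $\Theta$ and $\Psi$ evaluated on the configuration $(\alpha,n)$. Only the data analysis changes.

The surrounding particles usually reveal whether the extra charge sits at $x$ or at $y$, because $\Psi$ is then near $+\mu$ or $-\mu$. Such snapshots add mostly noise. The weight (7) keeps the ambiguous ones. The same idea underlies Bennett's acceptance-ratio method for free energies [11].

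**Theorem 2.** Suppose $\mathcal C>0$ and $q\ne0$. For each $\varepsilon>0$ and sufficiently large $\rho_0$, as $r\to\infty$,

$$N[e^{im\Theta}]\asymp r^{m^2K},\qquad N[g_\varepsilon]\le C\,r^{m^2K-\frac{q^2}{(2+\varepsilon)K}},\qquad N[g]\ge c\,r^{\frac{q^2}{2K}}\ \text{ for every }g.\tag{8}$$

More generally, any analysis of these data needs at least $c\,r^{q^2/2K}$ snapshots to distinguish the state from one whose coherence between $\alpha$ and $\alpha'$ has been erased.

The gain is a power of $r$ in every such state. As $\varepsilon\to0$, the upper and lower exponents differ by $m^2(K^2-\sigma^2)/K$, so the new exponent is optimal in the Landau-level limit $K\to\sigma$. For the $\nu=1/2$ Laughlin phase in that limit, the exponent falls from 2 to 1.

## III. Analysis

### A. A Scaling Formula

The letters $C,c$ denote positive constants, and $s$ ranges over a fixed bounded set. A function is *regular at scale $R$* if it vanishes outside a disc of radius $CR$ and its derivatives of order $p\le2$ are bounded by $CR^{-p}$. A *clip of level $j$* is a real function $\kappa_j$ with $|\kappa_j|\le2j^2$ and $\kappa_j(t)=t$ for $|t|\le j^2/2$.

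An *endpoint* consists of three things:

- an operator of norm at most 1 and definite charge, supported within distance $d$ of the origin;
- a phase $e^{i\vartheta}$ on the punctured plane, with winding number $w$ and $|\nabla^p\vartheta|\le C|z|^{-p}$ for $p=1,2$;
- real shells $u_j$ with clips $\kappa_j$, where $u_j$ is regular at scale $2^j$, constant for $|z|\le2^{j-1}$ and zero for $|z|\ge2^{j+1}$.

Translate two or four endpoints, with total charge and winding zero, to sites $c$. Their mutual distances are all of order $R$, where $R$ is at least a large multiple of $d$. Call the translated operators $O_c$.

A *completion* keeps the shells with $j\le j_*$, where $2^{j_*}$ is a small fraction of $R$. It adds a real function $u^*$, regular at scale $R$, and a global phase $e^{i\vartheta}$ equal to 1 outside a disc of radius $CR$. Within distance $R/C$ of each $c$, the function $u^*$ is constant and $\vartheta$ is the endpoint's phase plus a constant. Elsewhere $|\nabla^p\vartheta|\le CR^{-p}$. Define

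$$D=\exp\Big[s\sum_{c,\,j\le j_*}\kappa_j(\Phi(u_j^c))+s\,\kappa_{j_*}(\Phi(u^*))+i\sum_k\vartheta(k)n_k\Big],\qquad f=s\Big(u^*+\sum_{c,\,j\le j_*}u^c_j\Big)+i\vartheta,$$

$$\mathcal E=\operatorname{Re}\Big[\frac K{8\pi}\int\nabla f\cdot\nabla f-\frac\sigma2\sum_cw_cf(c)\Big],\qquad \Gamma=e^{-\mathcal E}\,\Big|\Big\langle\prod_cO_c\;D\Big\rangle\Big| .\tag{9}$$

The integral omits unit discs around the points $c$, and its integrand contains no complex conjugation. An endpoint's phase is given any fixed value at its own origin.

**Proposition.** For each pair of endpoints there is an amplitude $\mathcal A\ge0$ such that, at separation $v$ and for every completion,

$$\Gamma(v)=\mathcal A\,[1+O(|v|^{-1/2})]+O(|v|^{-\infty}).\tag{10}$$

The errors are uniform in $s$, in the endpoints and in $d$, for $|v|\ge Cd$.

Comparing two pairs at the same $v$ gives two consequences.

**(C1)** If the phases (up to constants) and the shells converge on every fixed disc, the amplitudes converge. To see this, fix $v$, pass to the limit, and then let $|v|\to\infty$.

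**(C2)** If all shells with $2^j\le\rho_0$ vanish, removing the remaining shells changes $\mathcal A$ by $O(\rho_0^{-1/2})$. To see this, take $|v|=\rho_0$, where no shell enters.

### B. Emergence of True Long-Range Order

*Proof of Theorem 1.* The selection rule $q=m\sigma$ is part of Lemma 2, and the last claim of (a) is proved in Appendix A. Assume now that $q=m\sigma$.

The quantity $e^{s\mu}G_s$ has the form (9), with operators $A$ and $A^\dagger$, windings $\pm m$, and $f=s\ell+im\operatorname{Im}\Lambda$. For the endpoint at $x$, take the shells of Section II C, set all others to zero, and use the phase

$$m\arg z-m\,\chi(8z/r)\operatorname{Im}\ln\big(1+z/(x-y)\big).$$

Treat $y$ in the same way. These endpoints depend on $x-y$, but obey uniform bounds. As $r\to\infty$ they converge on every fixed disc, with limiting phases $\pm m\arg z$.

Under reflection in the line through $x$ and $y$, $\ell$ is even and $\operatorname{Im}\Lambda$ is odd. The cross term in $\int\nabla f\cdot\nabla f$ therefore vanishes. The last term of $\mathcal E$ equals $\mu\operatorname{Re}s$. Hence

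$$|G_s|=\Gamma_s\,\big|e^{s^2V/2}\big|\,e^{\mathcal E_0},\qquad \mathcal E_0=-\frac{m^2K}{8\pi}\int|\nabla\operatorname{Im}\Lambda|^2=-\frac{m^2K}2\ln r+\text{const}+o(1).\tag{11}$$

By (10) and (C1), $\Gamma_s$ converges to a limit $\mathcal A_s$. At $s=0$ this gives the limit $\mathcal C$, which is a positive multiple of $\mathcal A_0$.

Suppose $\mathcal A_0>0$. By (C2), $\Gamma_s=\mathcal A_0+O(\rho_0^{-1/2})$ for large $r$, uniformly in $|s|\le2S$. At $s=m$ the logarithms in (11) cancel, which proves (4).

The entire function $G_se^{-s^2V/2}/G_0$ equals 1 at $s=0$ and has modulus $1+O(\rho_0^{-1/2})$ for $|s|\le2S$. The Borel–Carathéodory inequality, applied to its logarithm, gives (5).

For (c), note that each $u_j^y$ equals $\ln2$ on the support of $A_y$. Therefore

$$M_yA_y^\dagger=2^{mq(j_*-j_0)}A_y^\dagger M_y',$$

where $M_y'$ uses the clips $t\mapsto[t-q\ln2]_j+q\ln2$. The remaining expectation has the form (9) with $u^*=0$. In it, $\operatorname{Re}f$ and $\operatorname{Im}f$ both have Dirichlet integral $4\pi m^2\ln r+O(1)$, and $\operatorname{Re}f(x)=\operatorname{Re}f(y)$. So $\mathcal E=O(1)$, and by (C2) the numerator of (6) is $\asymp r^{mq}$.

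The squared norm $\langle A_x^\dagger A_xM_x^2\rangle$ also has the form (9), with no winding and a trivial second endpoint. Its amplitude is $\langle A^\dagger A\rangle+O(\rho_0^{-1/2})>0$, and $\mathcal E=m^2K\ln r+O(1)$. The same holds at $y$. Since $mq=m^2\sigma$, (6) follows. ∎

### C. Number of Snapshots

*Proof of Theorem 2.* Let $p(n)$ and $p'(n)$ be the probabilities of $(\alpha,n)$ and $(\alpha',n)$. Then

$$\mathbb E|\xi|^2=\sum_n(p+p')|g|^2,\qquad |\mathbb E\xi|\le\sum_n\sqrt{pp'}\,|g| .\tag{12}$$

For $|g|=1$, clustering shows that the first sum tends to $2\langle A^\dagger A\rangle\langle AA^\dagger\rangle$. This is positive because $G_0\ne0$. Theorem 1(a) then gives the first claim in (8).

Choose $S\ge m$ with $\varepsilon S^2>m^2$ and $S>2q/K$. Apply (10) and (C2) with identity operators and no phase. For real $|b|\le S$, and for any choice of clips, this gives $\langle e^{b\tilde\Phi}\rangle\le2e^{b^2V/2}$.

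Replacing $\alpha'$ by $\alpha$ shifts each linear statistic in $\tilde\Phi$ by a bounded amount, and these shifts sum to $2\mu$. Thus $\Psi=\tilde\Phi'(\alpha',n)+\mu$, where $\tilde\Phi'$ uses shifted clips. Consequently

$$\sum_np\,e^{b\Psi}\le2e^{b^2V/2-b\mu},\qquad \sum_np'e^{-b\Psi}\le2e^{b^2V/2-b\mu}.\tag{13}$$

*Signal.* Fourier transformation gives

$$\langle Og_\varepsilon\rangle=\sqrt{\frac{\varepsilon V}{2\pi}}\int e^{-\varepsilon Vt^2/2}\,G_{it}\,dt .$$

Since $|G_{it}|\le1$, the range $|t|>S$ contributes $O(e^{-\varepsilon VS^2/2})=o(|G_0|)$. On the rest we use (5). For large $\rho_0$ and $r$,

$$|\langle Og_\varepsilon\rangle|\ge\tfrac12\sqrt{\varepsilon/(1+\varepsilon)}\;|G_0| .$$

*Noise.* For either sign, $|g_\varepsilon|^2\le e^{\varepsilon Vb^2/4\pm b\Psi}$. Using (13) with $b=2\mu/[(2+\varepsilon)V]$ gives

$$\mathbb E|\xi|^2\le4e^{-\mu^2/[(2+\varepsilon)V]}.$$

Since $\mu^2/V=(q^2/K)\ln r+O(1)$, the second claim follows.

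*Lower bound.* Cauchy–Schwarz and (13) with $b=\mu/V$ give

$$F:=\sum_n\sqrt{pp'}\le2e^{-\mu^2/2V}\le Cr^{-q^2/2K}.\tag{14}$$

Applying Cauchy–Schwarz to (12),

$$|\mathbb E\xi|^2\le\mathbb E|\xi|^2\sum_n\frac{pp'}{p+p'}\le\tfrac12F\;\mathbb E|\xi|^2 .$$

Hence $N[g]\ge2/F$.

Finally, the outcomes $Y_\varphi=\pm1$ have probabilities within $\sqrt{pp'}$ of $(p+p')/2$, which is their value without coherence. The total variation distance between the two experiments is thus at most $NF$ after $N$ snapshots. ∎

The sum $F$ is the Rényi-1 correlator of the dephased state, studied by plasma and field-theory methods in Refs. [12–14]. Equation (14) proves that the exponent of the Gaussian density theory is a lower bound. It also shows that no bounded dressing has true long-range order, so the unbounded weight in (4) is necessary.

## IV. Methods

We now prove the Proposition. At scale $R$, a quantity is *tame* if it is $O(e^{C\ln^3R})$ and *negligible* if it is $O(e^{-c\ln^4R})$. A tame quantity times a negligible one is negligible. Both $\|D\|$ and $\Gamma$ are tame.

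We write $a\simeq b$ if $a=b\,[1+O(R^{-1/2})]$ up to a negligible term. The symbol $\tilde O$ hides powers of $\ln R$.

### A. Locality Set-up

We use the filtering technique of Refs. [15,16]. Let $\hat w(E)=\eta(E)/E$, where $\eta$ is a step of Gevrey class 2 that equals 1 for $E\le-\Delta$ and 0 for $E\ge-\Delta/2$. Then $\hat w(E)=\int w(t)e^{iEt}dt$, with $\int_{|t|>t_0}|w|\le Ce^{-c\sqrt{t_0}}$. Put

$$\mathcal I(B)=\int w(t)\,e^{iHt}Be^{-iHt}dt,\qquad B^-=\mathcal I([H,B]).$$

The gap implies

$$\mathcal I(B)\psi=0,\qquad \langle\psi|B^-=\langle\psi|\,(B-\langle B\rangle).\tag{15}$$

Suppose $B$ is supported in a set $\Omega$. The Lieb–Robinson bound [17] shows that $\mathcal I(B)$ lies within $C|\Omega|\,\|B\|e^{-c\sqrt l}$ of its truncation to the $l$-neighborhood of $\Omega$. We truncate by a normalized partial trace, which keeps neutral operators neutral.

Since $\langle BB'\rangle-\langle B\rangle\langle B'\rangle=\langle[B^-,B']\rangle$, correlations cluster. In particular, tame operators in a disc of radius $CR$ whose supports are $R/C$ apart have negligible covariance.

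Define $P_k(h)=\mathcal I([H_k,\Phi(h)])$ and $P_k^a=\mathcal I([H_k,X_a])$. By number conservation, $P_k(h)$ depends only on differences of $h$ near $k$. Equation (15) gives

$$\langle\psi|\Phi(h)=\sum_k\langle\psi|P_k(h),\qquad \Phi(h)\psi=\sum_kP_k(\bar h)^\dagger\psi .\tag{16}$$

Applying the second identity to each $n_k$ in $X_b$ gives

$$\langle[P_0^a,X_b]\rangle=\sum_k\langle P_0^aP_k^{b\dagger}\rangle=T_{ab}.\tag{17}$$

The sums converge absolutely, because each term is the expectation of a commutator of quasi-local operators.

### B. Fluctuations at One Scale

**Lemma 1.** If $u$ is real and regular at scale $R$, then

$$\operatorname{Prob}(|\Phi(u)|\ge W)\le Ce^{-cW^2}\qquad\text{for }0\le W\le\ln^3R .$$

*Proof.* We use a differential inequality in the style of Herbst's argument, and may assume $R$ large. Let $\Phi=\Phi(u)$ and $Q=e^{b\min(\Phi,W)}$ with $0\le b\le W$. By (15) and (16),

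$$\langle\Phi Q\rangle=\sum_k\langle[P_k(u),Q]\rangle,$$

with $O(R^2)$ nonzero terms. Telescoping the truncations writes $P_k(u)=\sum_lB_{k,l}$. Each $B_{k,l}$ is neutral, has radius $O(l)$, and has norm at most $CR^{-1}e^{-c\sqrt l}$.

The operator $B_{k,l}$ preserves the occupations outside its support and the total charge inside it. When these are fixed, $\ln Q$ varies by at most $Cbl^3/R$. For $l\le R^{1/4}$, the identity

$$[B,Q]=Q^{1/2}\big(Q^{-1/2}BQ^{1/2}-Q^{1/2}BQ^{-1/2}\big)Q^{1/2}$$

therefore gives $|\langle[B_{k,l},Q]\rangle|\le Cb\,l^3e^{-c\sqrt l}R^{-2}\langle Q\rangle$. Since $\|Q\|\le e^{W^2}$, all larger $l$ together contribute at most $1/R$.

Hence, for some $C_1\ge1$,

$$\partial_b\langle Q\rangle\le\langle\Phi Q\rangle\le C_1b\langle Q\rangle+1/R .$$

Integrating gives $\langle Q\rangle\le2e^{C_1b^2/2}$. Markov's inequality with $b=W/C_1$ bounds the upper tail. Replacing $u$ by $-u$ bounds the lower tail. ∎

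So the precise clipping of a statistic at scale $R$ does not matter. Two tame dressings that agree whenever finitely many such statistics are below $c\ln^2R$ give expectations that differ negligibly.

### C. Deforming the Dressing

Consider at most four convex *cores* in a disc of radius $CR$, at mutual distances at least $R/C$. The data are as follows.

- $\mathcal O$ is a tame product of operators of charges $q_c$, supported in the cores.
- $f=u+i\vartheta$, where $u$ is real and regular at scale $R$. The phase $e^{i\vartheta}$ equals 1 outside the disc and winds $w_c$ times around core $c$. Outside the cores, $|\nabla^p\vartheta|\le CR^{-p}$ for $p=1,2$.
- $h$ is complex and regular at scale $R$. It equals a constant $h_c$ within distance $R/C$ of core $c$.

Let $\Pi$ project onto $|\Phi(u)|,|\Phi(\operatorname{Re}h)|\le\ln^2R$. For $0\le\tau\le1$, put

$$D_\tau=e^{\Phi(u+\tau h)+i\sum_k\vartheta(k)n_k},\qquad Z_\tau=\langle\mathcal OD_\tau\Pi\rangle .$$

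**Lemma 2.** Uniformly in these data,

$$Z_1\simeq Z_0\exp\Big[\frac K{8\pi}\int(2\nabla f+\nabla h)\cdot\nabla h-\frac\sigma2\sum_cw_ch_c\Big].\tag{18}$$

If the charges are fixed and $q_c\ne\sigma w_c$ for some $c$, then $Z_0$ is negligible.

*Proof.* Write $\mathcal X=\mathcal OD_\tau$, $\psi'=\Pi\psi$, $f_\tau=f+\tau h$ and $\{B\}=\langle\psi|B\mathcal X|\psi'\rangle$. By Lemma 1, $\psi-\psi'$ is negligible.

The operator $\mathcal X$ is tame on the subspace $\mathcal V$ obtained by doubling the thresholds in $\Pi$. A neutral operator of diameter $\tilde O(1)$ changes the two statistics by $\tilde O(1/R)$, so it maps $\psi'$ into $\mathcal V$. A tilde on an operator denotes truncation at $l=\ln^9R$, which has negligible error.

*Step 1: local insertions.* Let $B$ be neutral, of diameter $\tilde O(1)$, and at distance of order $R$ from the cores. Then $\mathcal XB=\gamma(B)\mathcal X$, where $\gamma(B)=D_\tau BD_\tau^{-1}$.

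By neutrality, $\gamma(B)=e^{E}Be^{-E}$ with $E=\sum_k[f_\tau(k)-f_\tau(k_0)]n_k$. Here $k$ and $k_0$ lie in the support of $B$, and we use a local branch of $\vartheta$. Thus $\|E\|=\tilde O(1/R)$.

The vector $\widetilde{B^-}\psi'$ is negligible and lies in $\mathcal V$, so $\{\gamma(\widetilde{B^-})\}$ is negligible. Equation (15) now gives, up to $\|B\|$ times a negligible term,

$$\{B\}=\langle B\rangle Z_\tau+\{\mathsf TB\},\qquad \mathsf TB=(1-\gamma)\widetilde{B^-}.$$

The operator $\mathsf TB$ is neutral, its support is larger by $O(l)$, and $\|\mathsf TB\|=\tilde O(1/R)\|B\|$.

Iterate $\lceil\ln^3R\rceil$ times, much as in Tikhomirov's method for weakly dependent variables [18]. The supports keep diameter $\tilde O(1)$. The remainder has norm at most $R^{-\frac12\ln^3R}\|B\|$, which is negligible. With an error of the same kind, we obtain

$$\{B\}=\big[\langle B\rangle+\tilde O(\|B\|/R)\big]Z_\tau .\tag{19}$$

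*Step 2: inserting $\Phi(h)$.* Only $O(R^2)$ sites have $P_k(h)\ne0$, and all are far from the cores. Use (16) and commute each term through $\mathcal X$ until it annihilates the state. Up to negligible terms,

$$\{\Phi(h)\}=\sum_k\{(1-\gamma)\tilde P_k(h)\},\qquad \partial_\tau Z_\tau=\sum_k\{(\gamma-1)\tilde P_k(\bar h)^\dagger\}.$$

The operators in braces on the right have norm $\tilde O(R^{-2})$. Expand $h$ and $f_\tau$ to first order about $k$. By (17), the expectations of these operators are $T_{ab}\,\partial_ah\,\partial_bf_\tau$ and $\overline{T_{ab}}\,\partial_ah\,\partial_bf_\tau$ respectively, up to $\tilde O(R^{-3})$.

Now apply (19) and replace the sums by integrals. Stokes' theorem gives $\int dh\wedge df_\tau=-2\pi i\sum_cw_ch_c$. Up to negligible terms,

$$\begin{aligned}\{\Phi(h)\}&=\Big[\frac K{4\pi}\int\nabla h\cdot\nabla f_\tau+\frac\sigma2\sum_cw_ch_c+\tilde O(R^{-1})\Big]Z_\tau,\\ \partial_\tau Z_\tau&=\Big[\frac K{4\pi}\int\nabla h\cdot\nabla f_\tau-\frac\sigma2\sum_cw_ch_c+\tilde O(R^{-1})\Big]Z_\tau .\end{aligned}\tag{20}$$

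The brackets are bounded, so integrating the second line proves (18).

The two left-hand sides of (20) differ by exactly $\sum_cq_ch_cZ_\tau$, because $[\Phi(h),\mathcal X]=\sum_cq_ch_c\mathcal X$. Choose $h=1$ near one core and $h=0$ near the others. Then $[q_c-\sigma w_c+o(1)]Z_0$ is negligible. ∎

### D. Reconnecting Two Pairs

*Proof of the Proposition.*

*Step 1: the completion does not matter.* Take two completions of the same endpoints. By Lemma 1 we may move finitely many outer shells into $u^*$. We do so until both completions keep the same shells, and these lie well inside discs on which the two functions $f$ differ only by constants. Absorb these shells into $\mathcal O$.

The ratio of the two phases is constant near each point and has no winding. It therefore has a single-valued logarithm that is regular at scale $R$. So the completions differ by a function $h$ of the kind allowed in Lemma 2. The real part of the exponent in (18) is exactly the change in $\mathcal E$. Hence the two values of $\Gamma$ agree in the sense of $\simeq$.

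*Step 2: reconnection.* Place endpoints of winding $w$ at $x,x'$, and endpoints of opposite winding and charge at $y,y'$. Let all six distances be of order $R$. Join $x$ to $y$ and $x'$ to $y'$ by disjoint arcs, and choose a completion supported in well-separated tubes around them.

Then $\mathcal E$ is additive and the expectation factorizes by clustering. The same can be done for the other pairing. By Step 1,

$$\Gamma(y-x)\,\Gamma(y'-x')\simeq\Gamma(y'-x)\,\Gamma(y-x').\tag{21}$$

*Step 3: the symmetric product converges.* Take $(x,y,x',y')=(0,v,v+v',v')$ with $2|v|\le|v'|\le8|v|$. Equation (21) gives $\Gamma(v)\Gamma(-v)\simeq\Gamma(v')\Gamma(-v')$. The errors are summable along $v,2v,4v,\dots$, and any two such sequences can be compared. So there is an $\mathcal A\ge0$ with

$$\Gamma(v)\Gamma(-v)\simeq\mathcal A^2.\tag{22}$$

*Step 4: each factor converges.* Take $(x,y,x',y')=(0,v,2v,3v)$. Then $\Gamma(v)^2\simeq\Gamma(3v)\Gamma(-v)$. Multiplying by $\Gamma(v)$ gives

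$$\Gamma(v)^3\simeq\mathcal A^2\,\Gamma(3v).\tag{23}$$

If $\mathcal A\le\exp(-\ln^{7/2}|v|)$, tameness of $\Gamma(3v)$ shows that $\Gamma(v)$ and $\mathcal A$ are both $O(|v|^{-\infty})$. Then (10) holds.

Otherwise, let $v_n=3^nv$. Equation (22) and tameness give $\Gamma(v_n)\ge\exp(-3\ln^{7/2}|v_n|)$ for large $|v|$. The negligible terms in (23) can then be absorbed into the relative errors. So $\delta_n=\ln[\Gamma(v_n)/\mathcal A]$ satisfies

$$\delta_{n+1}=3\delta_n+O(|v_n|^{-1/2}).$$

The bounds on $\Gamma(v_n)$ show that $|\delta_n|$ grows at most polynomially in $n$. Dividing by $3^{n+1}$ and summing over $n$ gives $\delta_0=O(|v|^{-1/2})$, which is (10). ∎

## V. Conclusion and Outlook

True long-range hidden order does not require a Laughlin wave function. In an isotropic gapped state satisfying (F), fluctuations of the modulus of Read's factor exactly compensate the decay caused by its phase. The same modulus identifies the snapshots that carry the coherence, and using it saves a power of the distance in measurement cost.

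The results have four limits.

- For the Hofstadter–Bose–Hubbard model, the gap and (F) remain assumptions.
- We prove that some finite probe has $\mathcal C>0$. For the single-site probe $a^\dagger$ in that model, the evidence is the numerics of Refs. [5,7].
- The theorems are asymptotic and concern the regularized observable (3). They do not give the size of the gain on present-day lattices.
- For $K>\sigma$, the upper and lower exponents in (8) do not meet.

A natural next step is to apply the weight (7) to existing numerical snapshots, treating its width and $\rho_0$ as adjustable parameters.

## Appendix A: Flux Insertion and Existence of a Probe

For real $h$, define

$$L_k(t)=e^{-it\Phi(h)}\big[P_k(h)+P_k(h)^\dagger\big]e^{it\Phi(h)}.$$

For a set of sites $\Omega$, let $U_\Omega$ be the solution at $t=2\pi m$ of $i\partial_tU=\sum_{k\in\Omega}L_k(t)U$ with $U(0)=1$.

If $h$ has finite support, the solution for the whole lattice is $e^{-it\Phi(h)}e^{it[\Phi(h)-\sum_kL_k(0)]}$. By (15) and (16), the second factor fixes $\psi$. Therefore

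$$U_{\mathbb Z^2}\,\psi=e^{-2\pi im\Phi(h)}\psi.\tag{A1}$$

If instead $h$ is the indicator of the upper half-plane and $\Omega=\{k_1\ge a\}$, the evolution defines an automorphism of the quasi-local algebra. Let $\beta_a$ be its action on states. This is the quasi-adiabatic insertion of $m$ flux quanta at $(a,0)$ [19,20]. **Condition (F)** means that $\beta_0$ maps the ground state to a vector state in the same GNS Hilbert space.

We use a standard consequence of Lieb–Robinson bounds for quasi-local generators [17]. Up to superpolynomially decaying tails, $U_\Omega$ is supported near its nonzero terms. For disjoint sets,

$$U_{\Omega\cup\Omega'}=U_{\Omega'}\,I\,U_\Omega,\tag{A2}$$

where $I$ is generated near the places where nonzero terms of $\Omega$ and $\Omega'$ meet. Indeed, $U_{\Omega'}^\dagger U_{\Omega\cup\Omega'}$ is generated by the terms $U_{\Omega'}^\dagger L_kU_{\Omega'}$ with $k\in\Omega$, and these differ from $L_k$ only there.

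*Step 1: a large overlap at one scale.* Fix a small $\delta>0$. Let $\zeta$ be smooth, equal to 1 on $[0,\frac12]$ and to 0 on $[1,\infty)$. Take

$$h(k)=\mathbf 1[0\le k_1<R]\;\mathbf 1[k_2\ge0]\;\zeta(\delta k_2/R).$$

Let $\mathcal R_1=[-R/3,R/3]\times[-R,2R/\delta]$ and $\mathcal R_2=\mathcal R_1+(R,0)$. Outside these rectangles, $e^{-2\pi imh}$ is smooth. It winds $m$ times around $\mathcal R_1$ and $-m$ times around $\mathcal R_2$.

Apply (A2) to the strip $\Omega=\{a\le k_1<b\}$, with $a=R/4$ and $b=3R/4$, and to its complement $\Omega'$. Up to $o(1)$ as $R\to\infty$, the operator $U_{\Omega'}I$ is a product of unitaries in the two rectangles. Also $U_\Omega=U_{\rm cut}U_{\rm ramp}+o(1)$, where the factors come from the jump at $k_2=0$ and from the slope of $\zeta$.

The ramp has $O(R^2/\delta)$ terms of size $O(\delta/R)$. By clustering, its generator has variance $O(\delta)$ in $\psi$. Hence $U_{\rm ramp}\psi$ is within $C\sqrt\delta$ of $\psi$, up to a phase.

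For the cut, (A2) shows that the vector $I_bU_{\rm cut}\psi$ represents $\beta_b^{-1}\beta_a$ applied to the ground state, up to $o(1)$. Here $I_b$ is localized at $(b,0)$.

By (F) and Kadison's transitivity theorem, $\beta_a$ acts on the ground state as a quasi-local unitary $\mathsf V_a$. Applying $\beta_b^{-1}$ to the same statement at $b$ shows that $\beta_b^{-1}$ acts on it as a quasi-local unitary $\mathsf V_b'$. Both are translates of fixed operators. As $R\to\infty$, the automorphism at $b$ leaves $\mathsf V_a$ unchanged up to $o(1)$. Thus, up to a phase,

$$U_{\rm cut}\psi=I_b^\dagger\,\mathsf V_a\mathsf V_b'\,\psi+o(1).$$

Combine this with (A1). For small fixed $\delta$ and all large $R$, there are unitaries $W_1,W_2$ supported in $\mathcal R_1,\mathcal R_2$ with

$$|\langle W_1W_2\,e^{-2\pi im\Phi(h)}\rangle|\ge\tfrac12 .$$

Split $W_1$ and $W_2$ into components of definite charge, each of norm at most 1. Only $O(R^2)$ neutral pairs contribute, so one pair $(A',B')$ has overlap at least $cR^{-2}$.

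*Step 2: separating the cores.* Place a second copy of this configuration at distance $C_2R$, where $C_2$ is large and independent of $R$. By clustering, the joint overlap is at least $cR^{-4}$.

Reconnect the two pairs as in Section IV D, using Lemma 2 with the rectangles as cores. Both new factors are at most 1, so each is at least $cR^{-4}$. In one of them, use Lemma 2 again to make the phase equal to $\pm m\arg(z-c)$ just outside discs of radius $d=5R/\delta$ around the two cores. Absorb the difference inside these discs into $A'$ and $B'$.

This gives endpoints without shells, so $\mathcal E\le0$ and $\Gamma(v)\ge cR^{-4}$ at some $|v|\asymp R$ with $|v|\ge Cd$. Since (10) is uniform in the endpoints, their amplitude is positive once $R$ is large. Fix such an $R$.

*Step 3: reduction to one probe.* Expand $A'$ and $B'$ into finitely many probes. By the triangle inequality, some pair $(A,B)$ has amplitude $\mathcal A_{A,B}>0$. Hermitian conjugation gives $\mathcal A_{B^\dagger,A^\dagger}=\mathcal A_{A,B}$. Reconnecting these two pairs as in (21) yields

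$$\mathcal A_{A,A^\dagger}\,\mathcal A_{B^\dagger,B}=\mathcal A_{A,B}^2>0 .$$

Hence the probe $A$ has $\mathcal C>0$. ∎
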